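\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}[theorem]{Informal Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\veep}{\circledast}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Smoothed Lifts by Elimination:\\ A Short Proof of the Least Singular Value Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
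Bhaskara, Evert, Guo, Sinha, Srinivas and Vijayaraghavan proved that a projection of large rank, applied to the symmetric lift of a randomly perturbed matrix, has an inverse polynomial least singular value except with exponentially small probability. Their proof reduces to an earlier anti-concentration theorem, which rests on a decoupling inequality and on the construction of echelon trees.

We give a self-contained proof of under two pages that needs none of these results. It uses a dimension count, the polarization identity, and the fact that a polynomial in one variable is small only near its roots. We recover the theorem at full strength, with explicit constants. The same argument reaches the optimal number of columns.
\end{abstract}

\section{Introduction}

Many algebraic algorithms for high-dimensional problems succeed as long as a certain matrix, built from the input, is far from singular. This can fail on worst-case inputs. Smoothed analysis~\cite{ST04} asks whether it holds once a little Gaussian noise is added to an arbitrary input. The difficulty is that the matrix usually has far more entries than there are noise variables.

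A basic example is the symmetric lift. Let $\tU=(\tilde u_1,\dots,\tilde u_m)$ be a noisy copy of an arbitrary $n\times m$ matrix, with noise $N(0,\rho^2)$ in each entry. Its lift $\tU^{\veep d}$ has one column for each symmetrized product of $d$ of the vectors $\tilde u_i$. The main theorem of Bhaskara, Evert, Guo, Sinha, Srinivas and Vijayaraghavan~\cite[Theorem~5.1]{BEG} says that these columns stay robustly independent under any fixed projection of large rank.

\begin{itheorem}[\cite{BEG}]\label{ithm:main}
Let $\Phi$ project onto a $\delta$ fraction of the dimensions of the space of symmetric tensors of order $d$ over $\R^n$. If $m\le c_d\delta n$, then
\[
\sigma_{\min}(\Phi\tU^{\veep d})\ge \Omega_d\big(\rho^d/(mn)^{d/2}\big)
\]
except with probability $\exp(-\Omega_{d,\delta}(n))$.
\end{itheorem}

They use it to obtain smoothed guarantees for the entanglement certification algorithm of~\cite{JLV23} and the subspace clustering algorithm of~\cite{CGK24}.

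The simplest proof we know of is the one in the corrected version of~\cite{BEG}, and in full it spans three papers. First, \cite{BEG} reduce to the case $m=1$, using a leave-one-out lemma for frames and a frame of rank-one tensors. The case $m=1$ is a theorem of Bhaskara, Chen, Perreault and Vijayaraghavan~\cite[Theorem~4.1]{BCPV19}. Its proof uses a decoupling inequality, inspired by Lovett~\cite{Lov10}, to replace a tensor power by a product of independent vectors. Such products were first handled in~\cite{BCMV14}. The bound that is needed comes from Anari, Daskalakis, Maass, Papadimitriou, Saberi and Vempala~\cite{ADM18}, who build \emph{echelon trees} by a nested induction and then contract them one level at a time.

\begin{question}
Can Informal Theorem~\ref{ithm:main} be proved directly, without passing through products of independent vectors?
\end{question}

\subsection{Our Results}

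We show that it can.
\begin{itemize}
\item We prove the theorem from scratch, with $c_d=1/(2d)$ and failure probability $e^{-\delta n/(2d)}$ (Theorem~\ref{thm:main}). A two-paragraph elimination argument (Lemma~\ref{lem:elim}) takes the place of both the decoupling inequality and the echelon trees. The leave-one-out lemma and the frame estimate give way to a one-line identity and polarization.
\item As by-products, we extend the range of $m$ to the optimal one, and we show that for constant $\delta$ a better choice of pivots improves the lower bound by a factor of order $n^{d/2}$ (Section~\ref{sec:extensions}). The proof of Theorem~\ref{thm:main} does not use these.
\end{itemize}

\section{Proof Overview and Techniques}

We regard the row space $W$ of $\Phi$ as a space of homogeneous polynomials of degree $d$ on $\R^n$. Its large dimension is used in only one way: \emph{given fewer than $\delta n/d$ directions, some nonzero $P\in W$ is constant along all of them.}

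\paragraph{Elimination for symmetric tensors.}
We want some $P\in W$ to be large at a perturbed point $x$. Take any $P_1\in W$, and a direction $z_1$ at which it is large. We call $z_1$ its pivot. Next take $P_2\in W$ constant along $z_1$, with a pivot $z_2\perp z_1$, and continue for $k=\Omega(\delta n/d)$ steps. The resulting system is triangular, since $P_j$ does not involve the coordinates along $z_1,\dots,z_{j-1}$. Now reveal the coordinates of $x$ in reverse order. Each pivot coordinate gives a fresh chance for one polynomial to be large, so the failure probabilities multiply.

For $d=1$ this is Gaussian elimination, and it is the warm-up argument of~\cite{ADM18}. For $d>1$ they need a tree, because a multilinear form is only linear in each coordinate, with a coefficient that is itself random. Our observation is that the symmetric problem is easier. On every line parallel to $z_j$, the polynomial $P_j$ has degree $d$ and the \emph{same} leading coefficient $P_j(z_j)$. So one round of elimination is enough for every $d$. Decoupling destroys exactly this property.

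\paragraph{From one column to many.}
Fix a unit vector $v\in\R^m$, and require from the start that the polynomials be constant along $\tU(v^\perp)$. This costs at most $m-1$ more directions, and these are independent of $\tU v$. Any such $P$ satisfies
\[
\ip{P,\tU^{\otimes d}T}=P(\tU v)\,T(v)\qquad\text{for all symmetric tensors }T.
\]
Elimination makes the first factor large, and a short fixed list of vectors $v$ contains one that makes the second factor large.

This step is a dual form of the reduction in~\cite{BEG}. From that paper we take the signed sums of basis vectors used as test vectors, the conditioning on $\tU(v^\perp)$, and the idea of discarding all tensors that involve this subspace, which they trace to~\cite{MSS16,BCPV19}.

\section{Preliminaries}\label{sec:prelims}

A \emph{$\rho$-perturbation} of a vector or matrix adds independent $N(0,\rho^2)$ noise to every entry, where $\rho>0$. Tensors carry the Frobenius inner product and norm. We write $\Pi_F$ for the orthogonal projection onto a subspace $F$. The order $d\ge1$ is fixed throughout.

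\paragraph{Symmetric tensors as polynomials.}
For a subspace $F\subseteq\R^n$ of dimension $\ell$, let $\Sym^d(F)$ be the space of symmetric tensors in $F^{\otimes d}$. Its dimension is
\[
D_\ell:=\binom{\ell+d-1}{d}.
\]
For $P\in\Sym^d(F)$ and $x\in\R^n$, put $P(x)=\ip{P,x^{\otimes d}}$. The coefficient of $t^d$ in $P(x+tz)$ is $P(z)$. Since $P=\Pi_F^{\otimes d}P$, for all $A\in\R^{n\times m}$ and $T\in\Sym^d(\R^m)$ we have
\begin{equation}\label{eq:blind}
P(x)=P(\Pi_Fx)\qquad\text{and}\qquad\ip{P,A^{\otimes d}T}=\ip{P,(\Pi_FA)^{\otimes d}T}.
\end{equation}

\paragraph{Lifts and projections.}
Let $\Sym_d$ average a tensor over all permutations of its modes. The matrix $\tU^{\veep d}$ has the $D_m$ columns $\Sym_d(\tilde u_{i_1}\otimes\dots\otimes\tilde u_{i_d})$, for $i_1\le\dots\le i_d$. If $b_1,\dots,b_m$ is the standard basis, then $\tU^{\veep d}\alpha=\tU^{\otimes d}T$ with $T=\sum\alpha_{i_1\dots i_d}\Sym_d(b_{i_1}\otimes\dots\otimes b_{i_d})$. These symmetrized basis tensors are orthogonal and have norm at least $1/\sqrt{d!}$. Hence, writing $\sigma_{\min}$ for the $D_m$-th singular value,
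\begin{equation}\label{eq:normalize}
\sigma_{\min}(\Phi\tU^{\veep d})\ge\frac1{\sqrt{d!}}\ \min_{T\in\Sym^d(\R^m),\ \norm T=1}\norm{\Phi\tU^{\otimes d}T}.
\end{equation}
Here and below, $\Phi$ is an orthogonal projection defined on $\Sym^d(\R^n)$. That is, $\norm{\Phi Z}=\norm{\Pi_WZ}$, where $W=(\ker\Phi)^\perp\subseteq\Sym^d(\R^n)$. In particular $\norm{\Phi Z}\ge|\ip{P,Z}|$ for every unit tensor $P\in W$.

\paragraph{Two classical facts.}

\begin{lemma}[Polarization]\label{lem:polar}
Let $F$ have an orthonormal basis $b_1,\dots,b_\ell$, with $\ell\ge1$. There is a set $S\subset F$ of at most $(2\ell)^d$ unit vectors such that every $P\in\Sym^d(F)$ satisfies
\[
\max_{v\in S}|P(v)|\ \ge\ e^{-d}\max_{i_1,\dots,i_d}|P_{i_1\dots i_d}|\ \ge\ (e\sqrt\ell)^{-d}\norm P .
\]
\end{lemma}

\begin{proof}
Let $S$ consist of the nonzero sums $\pm b_{i_1}\pm\dots\pm b_{i_d}$, scaled to unit length. For independent uniform signs $\xi_1,\dots,\xi_d$,
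\[
d!\,P_{i_1\dots i_d}=\E\big[\xi_1\cdots\xi_d\;P(\xi_1b_{i_1}+\dots+\xi_db_{i_d})\big],
\]
because when $P$ is expanded, only the terms that use each sign exactly once contribute. So one of these sums $w$ has $|P(w)|\ge d!\,|P_{i_1\dots i_d}|$. The first inequality follows from $\norm w\le d$ and $d!/d^d\ge e^{-d}$. The second holds because $P$ has $\ell^d$ entries.
\end{proof}

\begin{lemma}[One variable]\label{lem:roots}
Let $q$ be a real polynomial of degree $d$ with leading coefficient $a$, and let $t$ be Gaussian with any mean and variance $\rho^2$. Then $\Pr\big[|q(t)|<|a|(\eps\rho/d)^d\big]\le\eps$ for all $\eps>0$.
\end{lemma}

\begin{proof}
Factor $q(t)=a\prod_{i=1}^d(t-\zeta_i)$ over $\mathbb C$. The event forces $|t-\mathrm{Re}\,\zeta_i|<\eps\rho/d$ for some $i$. These intervals have total length $2\eps\rho$, and the density of $t$ is at most $1/(\rho\sqrt{2\pi})\le 1/(2\rho)$.
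\end{proof}

\section{Higher Order Lifts by Elimination}

The following is Theorem~5.1 of~\cite{BEG}, with explicit constants.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an orthogonal projection on $\Sym^d(\R^n)$ of rank $\delta\binom{n+d-1}{d}$, where $\delta>0$. Let $\tU$ be a $\rho$-perturbation of an arbitrary $U\in\R^{n\times m}$. If $1\le m\le\delta n/(2d)$, then with probability at least $1-e^{-\delta n/(2d)}$,
\[
\sigma_{\min}(\Phi\tU^{\veep d})\ \ge\ \gamma_d\,\frac{\rho^d}{m^{d/2}n^{d/2}},
\qquad\text{where }\gamma_d=\frac{(2^de^3d)^{-d}}{\sqrt{d!}}.
\]
\end{theorem}

We obtain it by choosing the parameters in a tail bound.

\begin{proposition}\label{prop:tail}
Let $m,r,k\ge1$ be integers with $\dim\ker\Phi<D_r$ and $r+k-1\le n-m+1$. Let $\tU$ be a $\rho$-perturbation of an arbitrary $U\in\R^{n\times m}$. Then for all $\eps>0$,
\[
\Pr\left[\sigma_{\min}(\Phi\tU^{\veep d})<\frac1{\sqrt{d!}}\Big(\frac{\eps\rho}{e^2d\sqrt{mn}}\Big)^d\right]\le(2m)^d\eps^k .
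\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Recall that $W=(\ker\Phi)^\perp$. Fix $\eps>0$ and put $\tau=(e\sqrt n)^{-d}(\eps\rho/d)^d$.

\begin{lemma}[Elimination]\label{lem:elim}
Let $r,k\ge1$, suppose $\dim\ker\Phi<D_r$, and let $F\subseteq\R^n$ be a fixed subspace of dimension at least $r+k-1$. Let $x$ be a $\rho$-perturbation of any vector in $\R^n$. With probability at least $1-\eps^k$, some unit tensor $P\in W\cap\Sym^d(F)$ has $|P(x)|\ge\tau$.
\end{lemma}

\begin{proof}
Set $F_1=F$, and do the following for $j=1,\dots,k$, without looking at $x$. Since $\dim F_j\ge r$, the dimension of $\Sym^d(F_j)$ exceeds the codimension of $W$, so we can pick a unit tensor $P_j\in W\cap\Sym^d(F_j)$. By Lemma~\ref{lem:polar}, we can pick a unit vector $z_j\in F_j$ with $|P_j(z_j)|\ge(e\sqrt n)^{-d}$. Set $F_{j+1}=F_j\cap z_j^\perp$.

Let $B_j$ be the event $|P_j(x)|<\tau$, and let $x_j=\Pi_{F_j}x$. Then $x_j=x_{j+1}+t_jz_j$, where $t_j=\ip{x,z_j}$ is a Gaussian of variance $\rho^2$ independent of $x_{j+1}$. By~\eqref{eq:blind}, the vector $x_{j+1}$ determines the events $B_{j+1},\dots,B_k$, and
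\[
P_j(x)=P_j(x_{j+1}+t_jz_j).
\]
Given $x_{j+1}$, this is a polynomial of degree $d$ in $t_j$ with leading coefficient $P_j(z_j)$. Lemma~\ref{lem:roots} gives $\Pr[B_j\mid x_{j+1}]\le\eps$, and therefore $\Pr[B_j\cap\dots\cap B_k]\le\eps\,\Pr[B_{j+1}\cap\dots\cap B_k]$. So all $k$ events occur with probability at most $\eps^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Fix a unit vector $v\in\R^m$ and write $\tU=xv^\top+Y$, where $x=\tU v$ and $Y=\tU(I-vv^\top)$. The rows of $\tU$ are independent spherical Gaussians, so $x$ is a $\rho$-perturbation of $Uv$ and is independent of $Y$. Condition on $Y$, and let $F$ be the orthogonal complement of its column space. Then $\dim F\ge n-m+1\ge r+k-1$ and $\Pi_F\tU=(\Pi_Fx)v^\top$.

With probability at least $1-\eps^k$, Lemma~\ref{lem:elim} supplies a unit tensor $P\in W\cap\Sym^d(F)$ with $|P(x)|\ge\tau$. In that case \eqref{eq:blind} gives, for all $T\in\Sym^d(\R^m)$ at once,
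\[
\norm{\Phi\tU^{\otimes d}T}\ \ge\ |\ip{P,\tU^{\otimes d}T}|\ =\ |P(x)|\,|T(v)|\ \ge\ \tau\,|T(v)|.
\]
Now take a union bound over the set $S\subset\R^m$ of Lemma~\ref{lem:polar}. With probability at least $1-(2m)^d\eps^k$, every unit tensor $T$ satisfies
\[
\norm{\Phi\tU^{\otimes d}T}\ge\tau\max_{v\in S}|T(v)|\ge\tau\,(e\sqrt m)^{-d}.
\]
The proposition follows from~\eqref{eq:normalize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every integer $0\le s<n$,
\begin{equation}\label{eq:count}
\frac{D_{n-s}}{D_n}=\prod_{i=0}^{d-1}\Big(1-\frac s{n+i}\Big)\ge\Big(1-\frac sn\Big)^d\ge1-\frac{ds}n .
\end{equation}
Take $k=\lceil\delta n/(2d)\rceil$, $s=m+k-2$ and $r=n-s$. Then $0\le s<\delta n/d$, so $D_r>(1-\delta)D_n=\dim\ker\Phi$. Apply Proposition~\ref{prop:tail} with $\eps=2^{-d}/e$. Since $2m\le2^m\le2^k$, the failure probability is at most $2^{dk}\eps^k=e^{-k}$.
\end{proof}

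\subsection{Two Consequences of the Proof}\label{sec:extensions}

\paragraph{The optimal number of columns.}
Let $m\le n$. Taking $k=1$ and $\eps\to0$ in Proposition~\ref{prop:tail} shows that $\Phi\tU^{\veep d}$ almost surely has full column rank when $\dim\ker\Phi<D_{n-m+1}$. (This qualitative statement can also be obtained by iterating Green's hyperplane restriction theorem~\cite{Gre89}.) The condition cannot be relaxed. Indeed, suppose $\ker\Phi\supseteq\Sym^d(F)$ with $\dim F=n-m+1$. For every $\tU$ there is a vector $y\ne0$ with $\tU y\in F$, and then $\Phi\tU^{\otimes d}y^{\otimes d}=0$.

The quantitative bound holds almost up to this threshold. Fix $\eta>0$ and suppose that
\[
m\le\big(1-(1-\delta)^{1/d}-\eta\big)n .
\]
Take $k=\lceil\eta n\rceil$, $s=m+k-2$ and $r=n-s$. Then $(1-s/n)^d>1-\delta$, so Proposition~\ref{prop:tail} applies by~\eqref{eq:count}. With $\eps=1/e$ it gives $\sigma_{\min}(\Phi\tU^{\veep d})\ge\Omega_d(\rho^d/(mn)^{d/2})$, except with probability $(2m)^de^{-\eta n}$. Since $D_{n-m+1}/D_n=(1-m/n)^d+o(1)$, the example above shows that the constant $1-(1-\delta)^{1/d}$ is best possible.

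\paragraph{Larger pivots.}
If $m\le\delta n/(4d)$, then with probability at least $1-e^{-\delta n/(4d)}$,
\begin{equation}\label{eq:better}
\sigma_{\min}(\Phi\tU^{\veep d})\ \ge\ \gamma_d\sqrt{\frac{\delta}{2\,d!}}\cdot\frac{\rho^d}{m^{d/2}} .
\end{equation}
To see this, run the proof of Theorem~\ref{thm:main} with $k=\lceil\delta n/(4d)\rceil$, so that $s<\delta n/(2d)$. By~\eqref{eq:count}, each space $W_j=W\cap\Sym^d(F_j)$ in Lemma~\ref{lem:elim} now has dimension at least $\delta D_n/2\ge\delta n^d/(2\,d!)$. Fix an orthonormal basis of $F_j$, and let $Q$ range over the corresponding product basis of $F_j^{\otimes d}$, which has at most $n^d$ elements. Since $\sum_Q\norm{\Pi_{W_j}Q}^2=\dim W_j$, some $Q$ has $\norm{\Pi_{W_j}Q}^2\ge\delta/(2\,d!)$. Choose $P_j=\Pi_{W_j}Q/\norm{\Pi_{W_j}Q}$. Its entry $\ip{P_j,Q}$ equals $\norm{\Pi_{W_j}Q}$, so Lemma~\ref{lem:polar} gives a pivot with $|P_j(z_j)|\ge e^{-d}\sqrt{\delta/(2\,d!)}$. Using this value in place of $(e\sqrt n)^{-d}$ in the definition of $\tau$, and changing nothing else, proves~\eqref{eq:better}.

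\begin{thebibliography}{BCMV14}

\bibitem[ADM$^+$18]{ADM18}
N.~Anari, C.~Daskalakis, W.~Maass, C.~H. Papadimitriou, A.~Saberi, and S.~Vempala.
Smoothed analysis of discrete tensor decomposition and assemblies of neurons.
In \emph{NeurIPS}, 2018. arXiv:1810.11896.

\bibitem[BCMV14]{BCMV14}
A.~Bhaskara, M.~Charikar, A.~Moitra, and A.~Vijayaraghavan.
Smoothed analysis of tensor decompositions.
In \emph{STOC}, 2014. arXiv:1311.3651.

\bibitem[BCPV19]{BCPV19}
A.~Bhaskara, A.~Chen, A.~Perreault, and A.~Vijayaraghavan.
Smoothed analysis in unsupervised learning via decoupling.
In \emph{FOCS}, 2019. arXiv:1811.12361.

\bibitem[BEG$^+$24]{BEG}
A.~Bhaskara, E.~Evert, A.~Guo, T.~Sinha, V.~Srinivas, and A.~Vijayaraghavan.
New tools for smoothed analysis: Least singular value bounds for random matrices with dependent entries.
arXiv:2405.01517, corrected version (first posted May 2024).

\bibitem[CGK$^+$24]{CGK24}
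P.~Chandra, A.~Garg, N.~Kayal, K.~Mittal, and T.~Sinha.
Learning arithmetic formulas in the presence of noise: A general framework and applications to unsupervised learning.
In \emph{ITCS}, 2024.

\bibitem[Gre89]{Gre89}
M.~Green.
Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann.
In \emph{Algebraic Curves and Projective Geometry}, Lecture Notes in Mathematics 1389, pages 76--86. Springer, 1989.

\bibitem[JLV23]{JLV23}
N.~Johnston, B.~Lovitz, and A.~Vijayaraghavan.
Computing linear sections of varieties: Quantum entanglement, tensor decompositions and beyond.
In \emph{FOCS}, 2023. arXiv:2212.03851.

\bibitem[Lov10]{Lov10}
S.~Lovett.
An elementary proof of anti-concentration of polynomials in Gaussian variables.
\emph{Electronic Colloquium on Computational Complexity}, 2010.

\bibitem[MSS16]{MSS16}
T.~Ma, J.~Shi, and D.~Steurer.
Polynomial-time tensor decompositions with sum-of-squares.
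In \emph{FOCS}, 2016.

\bibitem[ST04]{ST04}
D.~A. Spielman and S.-H. Teng.
Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time.
\emph{Journal of the ACM}, 51(3):385--463, 2004.

\end{thebibliography}

\end{document}
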